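\documentclass[10pt,oneside,a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dive}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\bra}[1]{\langle #1\rangle}
\newcommand{\one}[1]{\mathbf{1}_{#1}}

\title[Weights for spectral multipliers]
{A characterization of the weights for spectral multipliers under gaussian bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the weights $w$ such that all multipliers of smoothness
$\sigma$ of selfadjoint operators with a gaussian heat kernel bound are
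bounded on $L^{p}(w)$, uniformly with respect to the operator. The condition
is necessary and sufficient for every $1<p<\infty$ and $\sigma>0$, the
critical value included. Necessity is proved by constructing Schr\"odinger
operators with a resonance of prescribed shape. As an application, we show that
the exponent $(n+1)/2$ in Hebisch's multiplier theorem is optimal in every
dimension, even for smooth, bounded, nonnegative potentials.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

How smooth must a function $g$ be in order that $g(\sqrt H)$ be bounded on
$L^{p}(w)$, if all we know about $H$ is the following?

\medskip
\textsc{Assumption (H)}. The operator $H\ge0$ is selfadjoint on
$L^{2}(\R^{n})$, and for some $K_{0},d>0$
\begin{equation*}
  |e^{-tH}(x,y)|\le K_{0}\,t^{-n/2}e^{-|x-y|^{2}/(dt)}\qquad(t>0).
\end{equation*}

The basic example is $H=-\Delta+V$ with $V\ge0$, for which
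$K_{0}=(4\pi)^{-n/2}$ and $d=4$. Electromagnetic examples are given in
\cite{CD}.

To measure smoothness, fix an even $\psi\in C^{\infty}_{c}(\R)$, supported in
$[-2,2]$ and equal to $1$ on $[-1,1]$, and put
$\phi(s)=(\psi(s)-\psi(2s))\one{s>0}$. Multipliers $g$ are continuous
functions on $(0,\infty)$. We write $S_{\lambda}g(s)=g(\lambda s)$,
$\bra{\xi}=(1+|\xi|^{2})^{1/2}$, and $H^{a}_{q}$ for the Sobolev space of order
$a$ based on $L^{q}(\R)$. For $H=-\Delta+V$, $V\ge0$, Hebisch \cite{Hebisch}
proved the weak $(1,1)$ bound, and hence boundedness on all $L^{p}$ with
$1<p<\infty$, under the condition
\begin{equation}\label{eq:heb}
  \sup_{\lambda>0}\|\phi S_{\lambda}g\|_{H^{a}_{2}}<\infty
  \quad\text{for some}\quad a>\frac{n+1}{2}.
\end{equation}
Duong, Ouhabaz and Sikora \cite{DOS} showed that under (H) one can use
$H^{a}_{\infty}$ with $a>n/2$. Cacciafesta and D'Ancona worked with the norm
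\begin{equation*}
  \mu_{\sigma}(g)=\sup_{\lambda>0}
  \|\bra{\xi}^{\sigma}\mathcal F[\phi S_{\lambda}g]\|_{L^{1}}
\end{equation*}
and obtained the following weighted estimate.

\begin{theorem}[{\cite[Theorem 1.3]{CD}}]\label{the:old}
Let $H$ satisfy (H), let $\sigma>n/2$, $p_{0}=\max\{1,n/\sigma\}$,
$p_{0}<p<\infty$ and $w\in A_{p/p_{0}}$. Then
$\|g(\sqrt H)f\|_{L^{p}(w)}\le C\mu_{\sigma}(g)\|f\|_{L^{p}(w)}$, where $C$
depends on $H$ only through $K_{0}$ and $d$.
\end{theorem}

(We have rewritten the statement using homogeneity in $g$ and the openness of
the Muckenhoupt classes.) Duong, Sikora and Yan \cite[Theorem 3.2]{DSY} proved
the same range with the $H^{\sigma}_{\infty}$ norm, and extended it by duality
and interpolation. For Fourier multipliers it goes back to Kurtz and Wheeden
\cite{KW}.

More recently, sparse domination has given estimates for the classes
$A_{p/p_{0}}\cap RH_{(q_{0}/p)'}$. See Chen \cite{Chen} for operators with
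generalized gaussian bounds, and Beltran, Roos and Seeger \cite{BRS} for
endpoint results on Fourier multipliers. Bai, Guo and Xu \cite{BGX} study
Fourier multipliers on weighted Besov spaces, where the frequency blocks do not
interact, by means of the $A_{p}$-dimensions of \cite{BHYY}. These results give
sufficient conditions on the weight. When they are known to be sharp, it is in
the sense that a whole class of weights, or of sparse bounds, cannot be
enlarged. Our purpose is to decide the question for each individual weight.

We need some more notation. Let $\Pi_{0}=\psi(D)$ and
$\Pi_{l}=\psi(2^{-l}D)-\psi(2^{1-l}D)$, $l\ge1$, be the Littlewood--Paley
operators on $\R$. For $1\le q\le\infty$ set
\begin{equation*}
  \beta_{\sigma,q}(g)=\sup_{\lambda>0}\sum_{l\ge0}2^{l(\sigma+1/q)}
  \|\Pi_{l}[\phi S_{\lambda}g]\|_{L^{q}},
\end{equation*}
the scale invariant norm of the Besov space $B^{\sigma+1/q}_{q,1}$. By
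Bernstein's inequality and Plancherel's theorem,
\begin{equation}\label{eq:emb}
  \|g\|_{L^{\infty}}\lesssim\beta_{\sigma,\infty}(g)
  \lesssim\beta_{\sigma,q}(g)\lesssim\beta_{\sigma,1}(g),\qquad
  \beta_{\sigma,\infty}(g)\lesssim\mu_{\sigma}(g)\lesssim\beta_{\sigma,2}(g).
\end{equation}

A weight is a locally integrable function $w>0$, and
$\|f\|_{L^{p}(w)}^{p}=\int|f|^{p}w$. We write $w(Q)=\int_{Q}w$,
$\bra{w}_{Q}=w(Q)/|Q|$ and $w'=w^{1-p'}$, so that $w\in A_{p}$ means
$[w]=\sup_{Q}\bra{w}_{Q}\bra{w'}_{Q}^{p-1}<\infty$.
Given a cube $Q$ and an integer $N\ge1$, divide $Q$ into $N^{n}$ congruent
cubes $P$, and consider the vector $y=(w(P)^{1/p})_{P}$ and the vector $y^{-1}$
of its reciprocals. With $1/r=|1/p-1/2|$, define
\begin{equation}\label{eq:Gamma}
  \Gamma(N)=\Gamma_{p,w}(N)=
  \begin{cases}
    \sup_{Q}\|y\|_{\ell^{\infty}}\|y^{-1}\|_{\ell^{r}}&\text{if }p\ge2,\\[2pt]
    \sup_{Q}\|y\|_{\ell^{r}}\|y^{-1}\|_{\ell^{\infty}}&\text{if }p\le2.
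  \end{cases}
\end{equation}
For instance $\Gamma_{p,1}(N)=N^{n|1/p-1/2|}$. In all estimates below,
$f\in L^{2}\cap L^{p}(w)$. We first prove:

\begin{theorem}\label{the:upper}
Let $H$ satisfy (H), let $1<p<\infty$ and $w\in A_{p}$. Then
\begin{equation*}
  \|g(\sqrt H)f\|_{L^{p}(w)}\le C\,
  \Bigl(\sup_{\lambda>0}\sum_{l\ge0}\Gamma(2^{l})
  \|\Pi_{l}[\phi S_{\lambda}g]\|_{L^{\infty}}\Bigr)\|f\|_{L^{p}(w)},
\end{equation*}
with $C=C(n,p,w,\psi,K_{0},d)$.
\end{theorem}

The factor $\Gamma$ cannot be improved for any weight, and this leads to our
main result.

\begin{theorem}\label{the:main}
Let $n\ge1$, $1<p<\infty$, $\sigma>0$, and let $w$ be a weight. Let
$\|g\|_{\sigma}$ denote any one of the norms $\mu_{\sigma}(g)$ and
$\beta_{\sigma,q}(g)$, $1\le q\le\infty$. The following are equivalent.
\begin{enumerate}
\item[(i)] $w\in A_{p}$ and $\sup_{N}N^{-\sigma}\Gamma_{p,w}(N)<\infty$.
\item[(ii)] For all $H$ satisfying (H) and all $g$,
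\begin{equation}\label{eq:main}
  \|g(\sqrt H)f\|_{L^{p}(w)}\le C\|g\|_{\sigma}\|f\|_{L^{p}(w)},
\end{equation}
where $C$ depends on $H$ only through $K_{0}$ and $d$.
\item[(iii)] Estimate \eqref{eq:main} holds for all $H=-\Delta+V$ with
$0\le V\in C^{\infty}_{c}(\R^{n})$ and all $g$, with $C$ independent of $V$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:p2}
For $p=2$, condition (i) says that $w\in A_{2}$ and
\begin{equation*}
  w(P)\le C\bigl(1+\ell^{-1}\dist(P,P')\bigr)^{2\sigma}w(P')
\end{equation*}
for all cubes $P,P'$ with the same side $\ell$. For $w=1$ it says that
$\sigma\ge n|1/p-1/2|$. In that case, and for Fourier multipliers, the endpoint
estimate with the norm $\beta_{\sigma,\infty}$ is due to Seeger \cite{Seeger}.
\end{remark}

\begin{remark}\label{rem:sob}
Let $w\in A_{p}$ and
$\sigma_{p}(w)=\limsup_{N\to\infty}\log\Gamma(N)/\log N$. Let $a>1/q$, and
replace $\|g\|_{\sigma}$ in \eqref{eq:main} by
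$\sup_{\lambda}\|\phi S_{\lambda}g\|_{H^{a}_{q}}$. Since
$B^{a}_{q,1}\subset H^{a}_{q}\subset B^{a-\epsilon}_{q,1}$, Theorem
\ref{the:main} shows that the resulting estimate holds if
$a>\sigma_{p}(w)+1/q$ and fails if $a<\sigma_{p}(w)+1/q$.
\end{remark}

Without weights, a single operator serves as a counterexample for all exponents.

\begin{theorem}\label{the:single}
For every $n\ge1$ there is a smooth bounded $V\ge0$ on $\R^{n}$ such that
$H=-\Delta+V$ has the following property. Whenever $1<p<\infty$ and
$0<\sigma<n|1/p-1/2|$, there is a $g$ with $\beta_{\sigma,1}(g)<\infty$ for
which $g(\sqrt H)$ is unbounded on $L^{p}$.

In particular, if $a<(n+1)/2$, the condition
$\sup_{\lambda}\|\phi S_{\lambda}g\|_{H^{a}_{2}}<\infty$ implies neither
$L^{p}$ boundedness of $g(\sqrt H)$ for all $1<p<\infty$, nor the weak $(1,1)$
bound.
\end{theorem}

\begin{remark}
The question of when $H^{a}_{\infty}$ can be replaced by $H^{a}_{2}$ is a
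central theme of \cite{DOS} and \cite{DSY}, and it is known that this is not
always possible. Theorem \ref{the:single} shows that the whole half derivative
in \eqref{eq:heb} is needed. The closest result we know of is an example on
$\R$ in \cite{Chen}, where the half derivative is shown to be needed for sparse
bounds.
\end{remark}

Condition (i) is easy to check in practice. The first corollary contains
Theorem \ref{the:old} as the case $q_{0}=\infty$; here $RH_{1}$ is the class of
all weights.

\begin{corollary}\label{cor:classes}
Let $1\le p_{0}\le2\le q_{0}\le\infty$, $p_{0}<p<q_{0}$ and
$w\in A_{p/p_{0}}\cap RH_{(q_{0}/p)'}$. Then (i) holds with
$\sigma=n(1/p_{0}-1/q_{0})$.
\end{corollary}

\begin{corollary}\label{cor:power}
Let $1\le m\le n$, $w(x)=|(x_{1},\dots,x_{m})|^{\alpha}$ with
$-m<\alpha<m(p-1)$, and let $I$ be the closed interval with endpoints $0$ and
$m(p/2-1)$. Then (i) holds if and only if
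\begin{equation*}
  \sigma\ge n\Bigl|\frac1p-\frac12\Bigr|+\frac{\dist(\alpha,I)}{p},
\end{equation*}
where the inequality must be strict when $p\ne2$ and $\alpha=m(p/2-1)$.
\end{corollary}

\begin{remark}
On $L^{2}(|x_{1}|^{\alpha})$ with $0<\alpha<1$, the exact condition is thus
$\sigma\ge\alpha/2$, in every dimension. Theorem \ref{the:old} is confined to
$\sigma>n/2$, and the classes of Corollary \ref{cor:classes} only reach
$\sigma>n\alpha/2$. For Fourier multipliers with power weights see \cite{MWY}.
\end{remark}

\begin{remark}
Like Theorem \ref{the:old}, statement (ii) is uniform in $H$. For a general
weight violating (i), we produce a sequence of operators along which the
constant blows up; we do not prove that one operator suffices. We also do not
decide the borderline case $a=\sigma_{p}(w)+1/q$ of Remark \ref{rem:sob}.
\end{remark}

The plan is as follows. Section \ref{sec:kernel} collects what we need from
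Assumption (H). Theorem \ref{the:upper} is deduced in Section \ref{sec:upper}
from a dyadic lemma, which is proved in the Appendix. In Section
\ref{sec:reson} we construct the resonant Schr\"odinger operators, and in
Section \ref{sec:nec} we use them to prove Theorems \ref{the:main} and
\ref{the:single}. Section \ref{sec:examples} contains the proofs of the
corollaries.

\section{Kernel and square function estimates}\label{sec:kernel}

In this section and the next, $H$ satisfies (H), $w\in A_{p}$, and constants
depend only on $n,p,w,K_{0},d$ and the cutoffs. Our conditions on $g$ are
dilation invariant, so after replacing $H$ by $H/d$ we may take $d=1$. Since
$\|e^{-tH}\|_{L^{2}\to L^{\infty}}\to0$ as $t\to\infty$, we have
$\ker H=\{0\}$, and the value $g(0)$ plays no role.

We use two known consequences of (H). The first is the finite speed of
propagation (\cite{Sikora}, see also \cite[Remark 2.1]{CD}):
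\begin{equation}\label{eq:speed}
  (\cos(t\sqrt H)f,h)_{L^{2}}=0\quad\text{if}\quad
  \dist(\operatorname{supp}f,\operatorname{supp}h)>|t|.
\end{equation}
The second is the kernel bound \cite[Lemma 2.3]{CD}: for every even
$\tilde\varphi\in C^{\infty}_{c}(\R)$,
\begin{equation}\label{eq:kernel}
  |\tilde\varphi(2^{-k}\sqrt H)(x,y)|\le C2^{kn}\bra{2^{k}(x-y)}^{-n-1}.
\end{equation}

For $\omega\in\{0,1/3\}^{n}$ let $\D^{\omega}=\bigcup_{k}\D^{\omega}_{k}$ be
the shifted dyadic system
\begin{equation*}
  \D^{\omega}_{k}=\{2^{-k}([0,1)^{n}+j+(-1)^{k}\omega):j\in\Z^{n}\}.
\end{equation*}
By the usual one-third trick, every cube of side less than $2^{-k}/3$ is
contained in a cube of $\D^{\omega}_{k}$ for some $\omega$.

\begin{lemma}\label{lem:local}
Let $u$ be an even function with $\hat u\in L^{1}$ supported in
$[-2^{l+1},2^{l+1}]$. Then for all $k\in\Z$ and $f,h\in L^{2}$
\begin{equation*}
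  |(u(2^{-k}\sqrt H)f,h)_{L^{2}}|\le16^{n}\|u\|_{L^{\infty}}
  \sum_{\omega}\sum_{Q\in\D^{\omega}_{k-l-5}}
  \|f\|_{L^{2}(Q)}\|h\|_{L^{2}(Q)}.
\end{equation*}
\end{lemma}

\begin{proof}
Tile $\R^{n}$ with cubes $R$ of side $2^{l+1-k}$. By Fourier inversion and
\eqref{eq:speed}, the function $u(2^{-k}\sqrt H)f$ depends on $R$ only on
$f\one{5R}$. The spectral theorem then bounds the left hand side by
$\|u\|_{L^{\infty}}\sum_{R}\|f\|_{L^{2}(5R)}\|h\|_{L^{2}(R)}$. Since $5<16/3$,
each $5R$ lies in some $Q\in\D^{\omega}_{k-l-5}$, and each such $Q$ contains at
most $16^{n}$ of the cubes $R$.
\end{proof}

\begin{lemma}\label{lem:square}
Let $\varphi\in C^{\infty}_{c}(0,\infty)$, $f_{k}=\varphi(2^{-k}\sqrt H)f$ and
$F^{\omega}_{k}=\sum_{P\in\D^{\omega}_{k}}\|f_{k}\|_{L^{\infty}(P)}\one{P}$.
Then
\begin{equation*}
  \Bigl\|\Bigl(\sum_{k}(F^{\omega}_{k})^{2}\Bigr)^{1/2}\Bigr\|_{L^{p}(w)}
  \le C\|f\|_{L^{p}(w)}.
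\end{equation*}
\end{lemma}

\begin{proof}
Apply Theorem \ref{the:old} with $\sigma=n+1$ to the finite sums
$\sum\pm\varphi(2^{-k}s)$. Khintchine's inequality gives
$\|(\sum|f_{k}|^{2})^{1/2}\|_{L^{p}(w)}\le C\|f\|_{L^{p}(w)}$.

Choose $\tilde\varphi$ equal to $1$ on the support of $\varphi$. Then
$f_{k}=\tilde\varphi(2^{-k}\sqrt H)f_{k}$, so \eqref{eq:kernel} gives
$F^{\omega}_{k}\le C\mathcal Mf_{k}$, where $\mathcal M$ is the
Hardy--Littlewood maximal operator. Finally, $\mathcal M$ is bounded on
$L^{p}(w;\ell^{2})$ for $w\in A_{p}$, by \cite{AJ}.
\end{proof}

\section{The weighted estimate: Theorem \ref{the:upper}}\label{sec:upper}

\subsection{A dyadic lemma}
For $w\in A_{p}$ we have
\begin{equation}\label{eq:Gprop}
  1=\Gamma(1)\le\Gamma(N)\le\Gamma(N+1),\qquad
  \Gamma(2N)\le C\,\Gamma(N),\qquad
  \Gamma_{p',w'}\simeq\Gamma_{p,w}.
\end{equation}
The first property follows by adding a layer of small cubes to $Q$. The second
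holds because a cube and each of its $2^{n}$ halves have comparable $w$-measure.
The third holds because
\begin{equation}\label{eq:dual}
  |P|\le w(P)^{1/p}w'(P)^{1/p'}\le[w]^{1/p}|P|.
\end{equation}
In particular $\Gamma(N)$ is finite.

The next lemma sums all frequencies without any loss, and this is what allows
us to reach the critical smoothness.

\begin{lemma}\label{lem:dyadic}
Let $\D$ be one of the systems $\D^{\omega}$, let $1<p<\infty$ and
$w\in A_{p}$. For $k\in\Z$ let $F_{k},G_{k}\ge0$ be constant on each cube of
$\D_{k}$, and put $F=(\sum F_{k}^{2})^{1/2}$, $G=(\sum G_{k}^{2})^{1/2}$. Then
\begin{equation*}
  \sum_{k\in\Z}\ \sup_{l\ge0}\ \frac{1}{\Gamma(2^{l})}
  \sum_{Q\in\D_{k-l}}\|F_{k}\|_{L^{2}(Q)}\|G_{k}\|_{L^{2}(Q)}
  \le C\|F\|_{L^{p}(w)}\|G\|_{L^{p'}(w')},
\end{equation*}
where $C$ depends only on $n$, $p$ and $[w]$.
\end{lemma}

\subsection{Proof of Theorem \ref{the:upper}}
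Let $B$ be the supremum in the statement, which we may assume finite. Put
\begin{equation*}
  g_{k}=\phi S_{2^{k}}g,\qquad
  g_{k,l}(s)=\Pi_{l}g_{k}(s)+\Pi_{l}g_{k}(-s).
\end{equation*}
Then $g(s)=\sum_{k}g_{k}(2^{-k}s)$ for $s>0$, and $g_{k}=\sum_{l}g_{k,l}$
uniformly on $[0,\infty)$. Each $g_{k,l}$ satisfies the hypothesis of Lemma
\ref{lem:local}.

Fix a real $\varphi\in C^{\infty}_{c}(0,\infty)$ equal to $1$ on $[1/2,2]$, and
let $h\in L^{2}\cap L^{p'}(w')$. Define $f_{k},F_{k}^{\omega}$ from $f$, and
$h_{k},G_{k}^{\omega}$ from $h$, as in Lemma \ref{lem:square}. Since
$\varphi^{2}g_{k}=g_{k}$,
\begin{equation*}
  (g(\sqrt H)f,h)_{L^{2}}=\sum_{k}\sum_{l\ge0}
  (g_{k,l}(2^{-k}\sqrt H)f_{k},h_{k})_{L^{2}}.
\end{equation*}
We apply Lemma \ref{lem:local} to each term. By \eqref{eq:Gprop} we have
$\sum_{l}\Gamma(2^{l+5})\|g_{k,l}\|_{L^{\infty}}\le CB$ for every $k$, and
therefore
\begin{equation*}
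  |(g(\sqrt H)f,h)_{L^{2}}|\le CB\sum_{\omega}\sum_{k}\sup_{l\ge0}
  \frac{1}{\Gamma(2^{l+5})}\sum_{Q\in\D^{\omega}_{k-l-5}}
  \|F^{\omega}_{k}\|_{L^{2}(Q)}\|G^{\omega}_{k}\|_{L^{2}(Q)}.
\end{equation*}
Now use Lemma \ref{lem:dyadic}, and then Lemma \ref{lem:square} for $w\in A_{p}$
and for $w'\in A_{p'}$. The right hand side is at most
$CB\|f\|_{L^{p}(w)}\|h\|_{L^{p'}(w')}$, and the theorem follows by duality.
\qed

\section{Schr\"odinger operators with a prescribed resonance}\label{sec:reson}

We construct a potential for which the resolvent, at distance about $1/N$ from
the real axis, moves a fixed part of the $L^{2}$ mass from one unit cube to any
given distribution within distance $N$. Put
\begin{equation*}
  P_{j}=j+[-\tfrac12,\tfrac12)^{n}\quad(j\in\Z^{n}),\qquad
  J_{N}=\Z^{n}\cap[-N,N]^{n},
\end{equation*}
and, for $E,L\ge1$,
\begin{equation*}
  \gamma_{L}(s)=\frac{1}{L(s^{2}-E)-i}.
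\end{equation*}

\begin{proposition}\label{pro:reson}
There are an integer $M\ge2$ and constants $E\ge1$ and $c,C>0$, depending only
on $n$, with the following property. Let $N\ge1$, $L=MN$, and let
$(\nu_{j})_{j\in J_{N}}$ be a probability vector. Then there exist
$V\in C^{\infty}_{c}((-4L,4L)^{n})$ with $0\le V\le2E$, and functions $f,h$ with
\begin{equation*}
  |f|\le C\one{P_{0}},\qquad|h|=\sum_{j\in J_{N}}\nu_{j}^{1/2}\one{P_{j}},
\end{equation*}
such that
\begin{equation}\label{eq:reson}
  |(\gamma_{L}(\sqrt H)f,h)_{L^{2}}|\ge c.
\end{equation}
Here $H=-\Delta+U$, and $U\ge0$ is any bounded potential equal to $V$ on
$(-4L,4L)^{n}$.
\end{proposition}

As in the classical example of von Neumann and Wigner \cite{NW}, we choose the
solution $\sqrt\rho\,e^{i\theta}$ first and read the potential off the equation.
The potential is real if the current $\rho\nabla\theta$ has the right
divergence, and it is bounded if $\nabla\theta$ is bounded. To achieve the
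latter we add mass to $\rho$ where $\nabla\theta$ is largest. This idea comes
from the mass optimization problem of Bouchitt\'e and Buttazzo \cite{BB}.

\begin{proof}
The integer $M$ will be fixed at the very end. Until then, all constants are
independent of $M$, $N$ and $\nu$.

\emph{Step 1: the density and the phase.}
We work on the torus $\mathbb T=\R^{n}/8L\Z^{n}$, identified with
$[-4L,4L)^{n}$, so that $|x|$ is the distance from $x$ to $0$. For
$j\in\Lambda=\Z^{n}\cap[-4L,4L)^{n}$, let $\kappa_{j}$ be the periodization of
$c_{n}e^{-\bra{x-j}}$, normalized so that $\int_{\mathbb T}\kappa_{j}=1$. Then
\begin{equation*}
  |\nabla\kappa_{j}|\le\kappa_{j},\quad|\Delta\kappa_{j}|\le C\kappa_{j},\quad
  \int_{\mathbb T}|x|\kappa_{j}\le|j|+C,\quad
  \kappa_{j}\ge c\ \text{ on }B(j,2+\sqrt n).
\end{equation*}
Given a probability vector $\tau=(\tau_{j})_{j\in\Lambda}$, define
\begin{equation*}
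  \rho=\kappa_{0}+\sum_{j\in J_{N}}\nu_{j}\kappa_{j}
  +\frac1M\sum_{j\in\Lambda}\tau_{j}\kappa_{j}.
\end{equation*}
Fix a smooth $\eta$, supported in the interior of $P_{0}$, with $0\le\eta\le C$
and $\int\eta=\int\rho=2+1/M$. Since $L/M=N$, for every $\tau$ we have
\begin{equation}\label{eq:rho}
  |\nabla\rho|\le\rho,\qquad|\Delta\rho|\le C\rho,\qquad\eta\le C\rho,\qquad
  \int_{\mathbb T}|x|(\rho+\eta)\le CN.
\end{equation}
Let $\theta$ be the smooth real solution on $\mathbb T$, of mean zero, of
\begin{equation}\label{eq:theta}
  -\dive(\rho\nabla\theta)=L^{-1}(\rho-\eta).
\end{equation}
It exists because the right hand side has mean zero. Since
$\rho\ge\min\kappa_{0}>0$, it depends continuously on $\tau$ in
$H^{1}(\mathbb T)$.

\emph{Step 2: choice of $\tau$.}
Put $I_{j}=\int\kappa_{j}|\nabla\theta|^{2}$ and
$I=\sum_{j}\tau_{j}I_{j}$. These are continuous functions of $\tau$. Following
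Nash \cite{Nash}, consider the map of the simplex into itself given by
\begin{equation*}
  \tau_{j}\mapsto\frac{\tau_{j}+(I_{j}-I)_{+}}{1+\Sigma},\qquad
  \Sigma=\sum_{i\in\Lambda}(I_{i}-I)_{+}.
\end{equation*}
By Brouwer's theorem it has a fixed point $\tau$, which we use from now on. Then
$\tau_{j}\Sigma=(I_{j}-I)_{+}$ for all $j$. Some $j$ satisfies both
$\tau_{j}>0$ and $I_{j}\le I$, so $\Sigma=0$. Thus
\begin{equation}\label{eq:nash}
  I_{j}\le I\qquad\text{for all }j\in\Lambda.
\end{equation}

\emph{Step 3: the gradient of the phase is bounded.}
Let $\Theta=\|\nabla\theta\|_{L^{\infty}}$. Equation \eqref{eq:theta} reads
\begin{equation*}
  \Delta\theta+\frac{\nabla\rho}{\rho}\cdot\nabla\theta
  =-\frac1L\Bigl(1-\frac\eta\rho\Bigr).
\end{equation*}
By \eqref{eq:rho}, the drift and the right hand side are bounded by $C$. We
apply the interior $L^{\infty}$ and $C^{1,\alpha}$ estimates
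\cite[Theorems 8.17 and 8.32]{GT} to $\theta$ minus its mean on $B(x,2)$.
Together with Poincar\'e's inequality they give
$|\nabla\theta(x)|\le C(1+\|\nabla\theta\|_{L^{2}(B(x,2))})$. If $j$ is a
lattice point nearest to $x$, then $\kappa_{j}\ge c$ on $B(x,2)$. Hence, by
\eqref{eq:nash},
\begin{equation*}
  \Theta\le C(1+I^{1/2}).
\end{equation*}
On the other hand, multiplying \eqref{eq:theta} by $\theta-\theta(0)$ and using
\eqref{eq:rho}, we find
\begin{equation*}
  \frac IM\le\int\rho|\nabla\theta|^{2}
  =\frac1L\int(\theta-\theta(0))(\rho-\eta)
  \le\frac{CN\Theta}{L}=\frac{C\Theta}{M}.
\end{equation*}
Thus $\Theta\le C(1+\Theta^{1/2})$, and so $\Theta\le C$.

\emph{Step 4: the potential.}
By \eqref{eq:rho} and Step 3, we can fix $E=E(n)\ge1$ so that
\begin{equation*}
  W=E+\frac{\Delta\sqrt\rho}{\sqrt\rho}-|\nabla\theta|^{2}
  \quad\text{satisfies}\quad0\le W\le2E.
\end{equation*}
The function $\Psi=\sqrt\rho\,e^{i\theta}$ satisfies
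$|\nabla\Psi|\le C\sqrt\rho$. By direct computation and \eqref{eq:theta},
\begin{equation*}
  (-\Delta+W-E)\Psi=-i\,\frac{\dive(\rho\nabla\theta)}{\rho}\,\Psi
  =\frac iL\Bigl(1-\frac\eta\rho\Bigr)\Psi.
\end{equation*}
In other words,
\begin{equation}\label{eq:exact}
  \bigl(L(-\Delta+W-E)-i\bigr)\Psi=f,\qquad f=-i\eta\Psi/\rho.
\end{equation}
Since $\rho\ge c$ on $P_{0}$, we have $|f|\le C\one{P_{0}}$.

\emph{Step 5: passage to $\R^{n}$.}
We now regard $\Psi$, $W$ and $f$ as functions on the cube $(-4L,4L)^{n}$. Let
$\chi(x)=\prod_{i}\psi(x_{i}/L)$, and let $V$ be the product of $W$ and a cutoff
in $C^{\infty}_{c}((-4L,4L)^{n})$ which takes values in $[0,1]$ and equals $1$
on the support of $\chi$. For $H$ as in the statement, \eqref{eq:exact} gives
\begin{equation*}
  \bigl(L(H-E)-i\bigr)(\chi\Psi)=f+f_{1},\qquad
  f_{1}=-L(2\nabla\chi\cdot\nabla\Psi+\Psi\Delta\chi).
\end{equation*}
We have $|f_{1}|\le C\sqrt\rho$, and $f_{1}=0$ for $|x|<L$. So by
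\eqref{eq:rho}
\begin{equation*}
  \|f_{1}\|_{L^{2}}^{2}\le\frac CL\int_{\mathbb T}|x|\rho\le\frac CM.
\end{equation*}
As $|\gamma_{L}|\le1$, it follows that
$\|\gamma_{L}(\sqrt H)f-\chi\Psi\|_{L^{2}}\le CM^{-1/2}$.

Finally take $h=e^{i\theta}\sum_{j}\nu_{j}^{1/2}\one{P_{j}}$, so that
$\|h\|_{L^{2}}=1$. For $j\in J_{N}$ we have $\chi=1$ and $\rho\ge c\nu_{j}$ on
$P_{j}$. Hence
\begin{equation*}
  (\chi\Psi,h)_{L^{2}}=\sum_{j}\nu_{j}^{1/2}\int_{P_{j}}\sqrt\rho\ge c'>0.
\end{equation*}
Choosing $M=M(n)$ so large that $CM^{-1/2}\le c'/2$, we obtain
\eqref{eq:reson}.
\end{proof}

\begin{lemma}\label{lem:norm}
For $\sigma>0$ and $L\ge1$ we have
$\beta_{\sigma,1}(\gamma_{L})\le C(n,\sigma,\psi)L^{\sigma}$.
\end{lemma}

\begin{proof}
Let $\zeta$ be the square root of $E+i/L$ in the first quadrant, so that
$|\zeta|\simeq1$ and $\Im\zeta\simeq1/L$. From
\begin{equation*}
  \gamma_{L}(s)=\frac{1}{2L\zeta}
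  \Bigl(\frac1{s-\zeta}-\frac1{s+\zeta}\Bigr)
\end{equation*}
we get $|\gamma_{L}^{(k)}(s)|\le C_{k}L^{-1}|s-\zeta|^{-k-1}$ for $s\ge0$.
Therefore $\int_{0}^{\infty}s^{k-1}|\gamma_{L}^{(k)}|\,ds\le C_{k}L^{k-1}$ for
$k\ge1$. Together with $|\gamma_{L}|\le1$, this gives
$\|\phi S_{\lambda}\gamma_{L}\|_{W^{k,1}}\le C_{k}L^{k-1}$ uniformly in
$\lambda$, and hence
\begin{equation*}
  2^{l}\|\Pi_{l}[\phi S_{\lambda}\gamma_{L}]\|_{L^{1}}
  \le C_{k}(L/2^{l})^{k-1}.
\end{equation*}
Use $k=1$ when $2^{l}\le L$ and a fixed $k>\sigma+1$ when $2^{l}>L$. Multiplying
by $2^{l\sigma}$ and summing in $l$ gives the claim.
\end{proof}

\section{Necessity: proof of Theorems \ref{the:main} and \ref{the:single}}
\label{sec:nec}

\begin{lemma}\label{lem:lower}
Let $1<p<\infty$, $w\in A_{p}$ and $N\ge1$. There exist $\ell>0$ and
$0\le V\in C^{\infty}_{c}(\R^{n})$ such that $H=-\Delta+V$ satisfies
\begin{equation*}
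  \|\gamma_{MN}(\ell\sqrt H)\|_{L^{p}(w)\to L^{p}(w)}
  \ge c(n,p,[w])\,\Gamma(N).
\end{equation*}
\end{lemma}

\begin{proof}
Since $H$ commutes with complex conjugation, a function of $H$ has the same norm
on $L^{p}(w)$ and on $L^{p'}(w')$. By \eqref{eq:Gprop} we may thus assume
$p\le2$.

Choose a cube $Q$ which attains at least half of the supremum in
\eqref{eq:Gamma}. After a translation and a dilation, which accounts for the
factor $\ell$, we may assume that its $N^{n}$ subcubes are the cubes $P_{j}$
with $j\in J\subset J_{N}$, and that $P_{0}$ has the least $w$-measure among
them. With $y_{j}=w(P_{j})^{1/p}$ for $j\in J$, this means that
$\|y\|_{\ell^{r}}/y_{0}\ge\Gamma(N)/2$.

If $p<2$, put $\nu_{j}=y_{j}^{r}/\|y\|_{\ell^{r}}^{r}$ for $j\in J$. If $p=2$,
let $\nu$ be the unit mass at an index where $y_{j}$ is largest. Let $V,f,h$ be
given by Proposition \ref{pro:reson}. Then $\|f\|_{L^{p}(w)}\le Cy_{0}$.
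Moreover, by \eqref{eq:dual} and $1/p'=1/2-1/r$,
\begin{equation*}
  \|h\|_{L^{p'}(w')}\le
  C\Bigl(\sum_{j\in J}\nu_{j}^{p'/2}y_{j}^{-p'}\Bigr)^{1/p'}
  =\frac{C}{\|y\|_{\ell^{r}}}.
\end{equation*}
The claim now follows from \eqref{eq:reson}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{the:main}]
The implication (i)$\Rightarrow$(ii) follows from Theorem \ref{the:upper} and
\eqref{eq:emb}. The implication (ii)$\Rightarrow$(iii) holds because all the
operators in (iii) satisfy (H) with the same constants.

Assume (iii). By \eqref{eq:emb}, estimate \eqref{eq:main} holds with
$\beta_{\sigma,1}(g)$ in place of $\|g\|_{\sigma}$. Taking $V=0$ and
$g(s)=e^{-ts^{2}}$, we see that the operators $e^{t\Delta}$ are uniformly
bounded on $L^{p}(w)$. Let $Q$ be a cube of side $\sqrt t$ and let $f\ge0$ be
bounded and supported in $Q$. Then $e^{t\Delta}f\ge c\bra{f}_{Q}$ on $Q$, so
\begin{equation*}
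  \bra{f}_{Q}^{p}\,w(Q)\le C\int_{Q}f^{p}w.
\end{equation*}
Choosing $f=(w+\epsilon)^{1-p'}\one{Q}$ and letting $\epsilon\to0$, we obtain
$w\in A_{p}$. Now Lemmas \ref{lem:lower} and \ref{lem:norm}, with the dilation
invariance of $\beta_{\sigma,1}$, give
\begin{equation*}
  \Gamma(N)\le C\beta_{\sigma,1}(\gamma_{MN})\le CN^{\sigma},
\end{equation*}
which is (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{the:single}]
For each $N\ge1$ let $V_{N}$ be the potential given by Proposition
\ref{pro:reson} for the uniform distribution on $J_{N}$. Choose points $x_{N}$
such that the cubes $x_{N}+(-4MN,4MN)^{n}$ are disjoint, and put
\begin{equation*}
  V=\sum_{N\ge1}V_{N}(\cdot-x_{N}).
\end{equation*}
Then $V$ is smooth and $0\le V\le2E$. For every $N$, the bound
\eqref{eq:reson} holds for $H=-\Delta+V$, with $f$ and $h$ translated by
$x_{N}$. Here $\|f\|_{L^{p}}\le C$ and
$\|h\|_{L^{p'}}=(2N+1)^{n(1/2-1/p)}$. Using duality when $p>2$, we obtain
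\begin{equation}\label{eq:growth}
  \|\gamma_{MN}(\sqrt H)\|_{L^{p}\to L^{p}}\ge cN^{n|1/p-1/2|}.
\end{equation}

The functions $g$ with $\beta_{\sigma,1}(g)<\infty$ form a Banach space $X$,
which embeds in $L^{\infty}$. Hence each functional
$g\mapsto(g(\sqrt H)f,h)_{L^{2}}$, with $f,h\in L^{2}$, is continuous on $X$.
Suppose that $g(\sqrt H)$ were bounded on $L^{p}$ for every $g\in X$. The
uniform boundedness principle, applied to the functionals with
$\|f\|_{L^{p}},\|h\|_{L^{p'}}\le1$, would give
$\|g(\sqrt H)\|_{L^{p}\to L^{p}}\le C\beta_{\sigma,1}(g)$. If
$\sigma<n|1/p-1/2|$, this contradicts \eqref{eq:growth} and Lemma
\ref{lem:norm}.

For the last assertion, let $a<(n+1)/2$. Choose $\sigma>0$ and $1<p<2$ with
$a-1/2<\sigma<n(1/p-1/2)$. The function $g$ just obtained satisfies
$\sup_{\lambda}\|\phi S_{\lambda}g\|_{H^{a}_{2}}\lesssim
\beta_{\sigma,2}(g)<\infty$. The operator $g(\sqrt H)$ is bounded on $L^{2}$ but
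not on $L^{p}$, so by Marcinkiewicz interpolation it is not of weak type
$(1,1)$.
\end{proof}

\section{Examples of weights: proof of Corollaries \ref{cor:classes} and
\ref{cor:power}}\label{sec:examples}

In both proofs we use the vector $y=(\bra{w}_{P}^{1/p})_{P}$, which does not
change the products in \eqref{eq:Gamma}.

\begin{proof}[Proof of Corollary \ref{cor:classes}]
Clearly $w\in A_{p}$. Let $1/t_{1}=1/p-1/q_{0}$ and $1/t_{2}=1/p_{0}-1/p$, so
that $t_{1}/p=(q_{0}/p)'$ and $t_{2}/p=(p/p_{0})'-1$. By Jensen's inequality and
the assumptions on $w$,
\begin{equation*}
  \|y\|_{\ell^{t_{1}}}^{t_{1}}\le N^{n}\bra{w^{t_{1}/p}}_{Q}
  \le CN^{n}\bra{w}_{Q}^{t_{1}/p},\qquad
  \|y^{-1}\|_{\ell^{t_{2}}}^{t_{2}}\le N^{n}\bra{w^{-t_{2}/p}}_{Q}
  \le CN^{n}\bra{w}_{Q}^{-t_{2}/p}.
\end{equation*}
We have $t_{2}\le r$ if $p\ge2$, and $t_{1}\le r$ if $p\le2$. In both cases
\begin{equation*}
  \Gamma(N)\le\sup_{Q}\|y\|_{\ell^{t_{1}}}\|y^{-1}\|_{\ell^{t_{2}}}
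  \le CN^{n(1/p_{0}-1/q_{0})}.\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:power}]
The range of $\alpha$ in the statement is exactly the one where $w\in A_{p}$. By
homogeneity we may assume that $Q$ has side $N$. With
$Z=\{x_{1}=\dots=x_{m}=0\}$ we then have
$y_{P}\simeq(1+\dist(P,Z))^{\alpha/p}$.

If $\dist(Q,Z)\ge N$, all the $y_{P}$ are comparable, and the product in
\eqref{eq:Gamma} is $\simeq N^{n/r}$. Otherwise we can enlarge $Q$, keeping the
same grid, to a cube of side $\simeq N$ centered within a bounded distance of
$Z$. This does not decrease the product. For such a cube
\begin{equation*}
  \|y^{\pm1}\|_{\ell^{\infty}}\simeq N^{(\pm\alpha/p)_{+}},\qquad
  \|y^{\pm1}\|_{\ell^{r}}\simeq N^{(n-m)/r+(m/r\pm\alpha/p)_{+}},
\end{equation*}
except that the second expression has an extra factor $(\log2N)^{1/r}$ when
$m/r\pm\alpha/p=0$. Since $mp/r=m|p/2-1|$, we conclude that
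\begin{equation*}
  \Gamma(N)\simeq N^{n/r+\dist(\alpha,I)/p},
\end{equation*}
with the extra factor $(\log2N)^{1/r}$ precisely when $\alpha=m(p/2-1)$. This
factor equals $1$ if $p=2$.
\end{proof}

\appendix

\section{Proof of Lemma \ref{lem:dyadic}}

We combine a duality argument in $L^{p/2}$, in the spirit of
\cite[Chapter IV]{Stein}, with the standard construction of principal cubes.

By \eqref{eq:Gprop} the statement is symmetric in $(p,w,F)$ and $(p',w',G)$, so
we may assume $p\ge2$. We also normalize $\|G\|_{L^{p'}(w')}=1$. Fix integers
$l(k)\ge0$ and a finite set $\mathcal A$ of pairs $(k,Q)$ with
$Q\in\D_{k-l(k)}$, and write $\Gamma_{k}=\Gamma(2^{l(k)})$. It suffices to prove
that
\begin{equation*}
  \Xi=\sum_{(k,Q)\in\mathcal A}\Gamma_{k}^{-1}
  \|F_{k}\|_{L^{2}(Q)}\|G_{k}\|_{L^{2}(Q)}\le C\|F\|_{L^{p}(w)},
\end{equation*}
with $C$ independent of these choices.

\emph{Step 1: reduction to a maximal function.}
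Let $t=(p/2)'$, $u=(G/w)^{2-p'}$ and $v=uw$; if $p=2$, this means $t=\infty$ and
$u=1$. With the convention $0/0=0$ we have
\begin{equation*}
  \|u\|_{L^{t}(w)}=1,\qquad\int G^{2}/v=1.
\end{equation*}
For $(k,Q)\in\mathcal A$, let $P_{k,Q}$ maximize $\bra{v}_{P}$ among the cubes
$P\in\D_{k}$ contained in $Q$. Define
\begin{equation*}
  \Phi_{k,Q}=\Gamma_{k}^{-2}\sum_{R\in\D_{k},\,R\subset Q}
  \frac{\bra{v}_{P_{k,Q}}}{\bra{w}_{R}}\one{R},\qquad
  \Phi=\max_{\mathcal A}\Phi_{k,Q}.
\end{equation*}
Since $F_{k}$ and $G_{k}$ are constant on each $R\in\D_{k}$, and
$\bra{v}_{R}\bra{1/v}_{R}\ge1$ wherever $G_{k}\ne0$,
\begin{equation*}
  \int_{R}F_{k}^{2}=\frac1{\bra{w}_{R}}\int_{R}F_{k}^{2}w,\qquad
  \int_{R}G_{k}^{2}\le\bra{v}_{R}\int_{R}G_{k}^{2}/v.
\end{equation*}
Therefore
\begin{equation*}
  \Gamma_{k}^{-2}\|F_{k}\|_{L^{2}(Q)}^{2}\|G_{k}\|_{L^{2}(Q)}^{2}\le
  \int_{Q}F_{k}^{2}\Phi w\cdot\int_{Q}G_{k}^{2}/v.
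\end{equation*}
For fixed $k$ the cubes $Q$ are disjoint. By the inequalities of Cauchy--Schwarz
and H\"older,
\begin{equation*}
  \Xi^{2}\le\int F^{2}\Phi w\le\|F\|_{L^{p}(w)}^{2}\|\Phi\|_{L^{t}(w)}.
\end{equation*}
It remains to show that $\|\Phi\|_{L^{t}(w)}\le C$.

If $p=2$, then $v=w$ and $\Phi\le1$ by the definition of $\Gamma$. Assume from
now on that $p>2$. Then $r=2t$ and $r/p=t-1$. With $P=P_{k,Q}$, the definition
of $\Gamma$ gives
$\sum_{R}(\bra{w}_{P}/\bra{w}_{R})^{t-1}\le\Gamma_{k}^{2t}$, and hence
\begin{equation}\label{eq:onescale}
  \int\Phi_{k,Q}^{t}\,w\le|P|\,\bra{v}_{P}^{t}\bra{w}_{P}^{1-t}.
\end{equation}

\emph{Step 2: principal cubes.}
We define a family $\mathcal S\subset\D$ recursively. It contains the maximal
cubes among those occurring in $\mathcal A$. If $S\in\mathcal S$, it also
contains the \emph{children} of $S$, which are the maximal dyadic cubes
$R\subset S$ such that
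\begin{equation*}
  \bra{v}_{R}>4\bra{v}_{S}\quad\text{or}\quad\bra{w'}_{R}>4\bra{w'}_{S}.
\end{equation*}
The children of $S$ have total measure at most $|S|/2$. Let $S^{\circ}$ be $S$
minus its children. The sets $S^{\circ}$ are disjoint, and
$w(S)\le2^{p}[w]\,w(S^{\circ})$ by the $A_{p}$ condition.

Put $u_{S}=\bra{v}_{S}/\bra{w}_{S}$. This is the average of $u$ over $S$ with
respect to $w\,dx$. Hence $u_{S}\le\mathcal M_{w}u$ on $S$, where
$\mathcal M_{w}$ is the dyadic maximal operator of the measure $w\,dx$. As
$\mathcal M_{w}$ is bounded on $L^{t}(w)$ with norm at most $t'$,
\begin{equation}\label{eq:carleson}
  \sum_{S\in\mathcal S}u_{S}^{t}\,w(S)
  \le C\|\mathcal M_{w}u\|_{L^{t}(w)}^{t}\le C.
\end{equation}
Let $\pi(R)$ denote the smallest cube of $\mathcal S$ containing the dyadic cube
$R$. If $\pi(R)=S$, then
\begin{equation}\label{eq:stop}
  \bra{v}_{R}\le4\bra{v}_{S},\qquad
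  \bra{w}_{R}\ge\bra{w'}_{R}^{1-p}\ge(4\bra{w'}_{S})^{1-p}
  \ge4^{1-p}[w]^{-1}\bra{w}_{S}.
\end{equation}

\emph{Step 3: good pairs.}
Call $(k,Q)$ \emph{good} if $Q$ contains no cube of $\mathcal S$ of side at
least $2^{-k}$, and \emph{bad} otherwise. For a good pair, every $R\in\D_{k}$
contained in $Q$ satisfies $\pi(R)=\pi(Q)$. By \eqref{eq:stop} and
$\Gamma_{k}\ge1$,
\begin{equation*}
  \Phi_{k,Q}\le Cu_{\pi(Q)}\one{Q}\le C\mathcal M_{w}u.
\end{equation*}
So the maximum of $\Phi_{k,Q}$ over all good pairs has norm at most $C$ in
$L^{t}(w)$.

\emph{Step 4: bad pairs.}
Fix $S\in\mathcal S$, and let $\mathcal B_{S}$ be the set of bad pairs with
$\pi(P_{k,Q})=S$. We claim that for each such pair, $Q$ contains a cube $S^{*}$
of side at least $2^{-k}$ which is either $S$ or a child of $S$.

If $S\subset Q$, take $S^{*}=S$. Otherwise $Q\subsetneq S$ and $\pi(Q)=S$. In
this case the largest cube of $\mathcal S$ inside $Q$ is a child of $S$, and it
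has side at least $2^{-k}$ because the pair is bad. This proves the claim.

The cube $S^{*}$ and the integer $k$ determine $Q$, since $Q$ is the only cube
of $\D_{k-l(k)}$ containing $S^{*}$. Hence
\begin{equation*}
  \sum_{(k,Q)\in\mathcal B_{S}}|P_{k,Q}|\le
  \sum_{S^{*}}\ \sum_{k:\,2^{-kn}\le|S^{*}|}2^{-kn}
  \le2\sum_{S^{*}}|S^{*}|\le3|S|.
\end{equation*}
Combining this with \eqref{eq:onescale}, \eqref{eq:stop} and
\eqref{eq:carleson}, we obtain
\begin{equation*}
  \sum_{(k,Q)\text{ bad}}\int\Phi_{k,Q}^{t}\,w
  \le C\sum_{S\in\mathcal S}|S|\,\bra{v}_{S}^{t}\bra{w}_{S}^{1-t}
  =C\sum_{S\in\mathcal S}u_{S}^{t}\,w(S)\le C.
\end{equation*}
Together with Step 3 this gives $\|\Phi\|_{L^{t}(w)}\le C$, and the lemma is
proved. \qed

\end{document}
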